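\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Ideals in Lie algebras of loops in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Goldman Lie algebra of a closed oriented surface of genus at least two maps onto $\hh\otimes R$ for every countably generated commutative algebra $R$, where $\hh$ is the simple homological Lie algebra of the surface. We also prove that the quotient identifying all homologous simple loops contains a free Lie algebra. By contrast, the Lie algebra of non-contractible loops has an invariant inner product for which every non-zero ideal is dense.
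\end{abstract}

\maketitle

\section{Introduction}

Goldman \cite{Go2} defined a Lie bracket on linear combinations of loops in an oriented surface. Turaev added a compatible cobracket \cite{Tu1} and later extended both operations to quasi-surfaces \cite{Tu2}. Little is known about Goldman's algebra as an abstract Lie algebra. For closed surfaces, its center was found by Etingof \cite{Et}. Two sources of ideals go back to \cite{Go2}. The first is the passage from loops to their homology classes. The ideals of the resulting homological Lie algebra were classified by Toda \cite{To}; see also Nguyen \cite{Ng}, who gives in addition an infinite chain of ideals of another kind. The second source is the passage from loops to their traces in $n$-dimensional representations of the fundamental group. Das and Kabiraj \cite{DK} recently confirmed that this map has a non-zero kernel for every $n$. Kawazumi and Kuno \cite{KK} discuss the related question of when the bracket descends to a quotient of the fundamental group.

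These examples suggest that a proper quotient of Goldman's algebra should be governed by representations of bounded dimension, and that the ideals might admit a short list. We show that both expectations fail for every closed surface of genus at least two. The homological Lie algebra modulo its center is a simple Lie algebra $\hh$. Our main theorem says that Goldman's algebra maps onto $\hh\otimes R$ for \emph{every} countably generated commutative algebra $R$. Thus its lattice of ideals contains that of the polynomial ring in infinitely many variables. Over $\QQ$, it has continuum many non-isomorphic simple quotients, one for each countable field of characteristic zero. It also follows that none of the kernels of the trace maps is finitely generated as an ideal. A second theorem produces quotients of exponential growth: if one identifies all homologous simple loops, then a free Lie algebra survives.

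Although these statements concern the bracket alone, the proofs depend on the cobracket. Contracting the cobracket with a functional that vanishes on brackets gives a derivation. This is a standard device for Lie bialgebras: it comes from the adjoint action of the dual Lie algebra, see \cite{Dr}. We obtain infinitely many such functionals by integrating traces over the moduli spaces of unitary representations. The resulting derivations fix all simple loops but move the homological quotient in infinitely many independent directions.

All these ideals disappear after a natural completion. We show that pairing a loop with its inverse defines an analogue of the Killing form on the Lie algebra of non-contractible loops. In the associated Hilbert space, every non-zero ideal is dense. In particular, this Lie algebra is prime.

Section~\ref{alg} collects the algebraic tools, and Section~\ref{loops} constructs the functionals on loops. The three theorems are stated in Section~\ref{main} and proved in Sections \ref{pf1}--\ref{pf3}.

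\section{Cobrackets, currents, and trees}\label{alg}

\subsection{Cobrackets}
We work over a field $K$ of characteristic zero. A Lie algebra $L$ acts on $L\otimes L$ by $\ad_x(y\otimes z)=[x,y]\otimes z+y\otimes[x,z]$. A linear map $\nu:L\to L\otimes L$ is a \emph{cocycle} if
\begin{equation}\label{cocycle}
\nu([x,y])=\ad_x\nu(y)-\ad_y\nu(x)
\end{equation}
for all $x,y\in L$. The cobracket of a Lie bialgebra is a cocycle.

\begin{lemma}\label{contr}
Let $\nu$ be a cocycle in a Lie algebra $L$.

(i) If a linear map $\tau:L\to K$ vanishes on $[L,L]$, then $\partial_\tau=(\tau\otimes\id)\nu$ is a derivation of $L$.

(ii) If an ideal $I$ is generated by elements of $\Ker\nu$, then $\nu(I)\subset I\otimes L+L\otimes I$.
\end{lemma}

\begin{proof}
In (i) we have $(\tau\otimes\id)\ad_x=\ad_x(\tau\otimes\id)$, and it remains to apply $\tau\otimes\id$ to \eqref{cocycle}. In (ii), Formula \eqref{cocycle} shows that the elements $x\in I$ with $\nu(x)\in I\otimes L+L\otimes I$ form an ideal. This ideal contains the generators of $I$.
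\end{proof}

\subsection{Currents}\label{cur}
Let $H\neq0$ be a lattice with a non-degenerate skew-symmetric integral form $(h,k)\mapsto h\cdot k$. Let $\hh$ be the Lie algebra with basis $\{z^h\}_{h\in H\setminus\{0\}}$ and bracket
$$[z^h,z^k]=(h\cdot k)\,z^{h+k},\qquad\text{where } z^0=0.$$
For a commutative associative algebra $R$ with unit, the \emph{current algebra} $\hh\otimes R$ has the bracket $[x\otimes r,y\otimes s]=[x,y]\otimes rs$. The \emph{centroid} of a Lie algebra is the algebra of linear endomorphisms commuting with all $\ad_x$. The case $W=K$ of the next lemma is the simplicity of $\hh$, see \cite{To}.

\begin{lemma}\label{sub}
For any vector space $W$, each $\hh$-submodule of $\hh\otimes W$ equals $\hh\otimes W'$ for a subspace $W'\subset W$. Consequently,

(i) a Lie subalgebra of $\hh\otimes R$ containing $\hh\otimes1$ equals $\hh\otimes R'$ for a subalgebra $R'\subset R$ containing $1$;

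(ii) the ideals of $\hh\otimes R$ are the spaces $\hh\otimes J$, where $J$ is an ideal of $R$;

(iii) the centroid of $\hh\otimes R$ is $R$.
\end{lemma}

\begin{proof}
The operator $\ad(z^k)^2\ad(z^{-2k})$ multiplies $z^h$ by $-2(k\cdot h)^3$. For a suitable $k$, these numbers are distinct on any given finite set of $h$'s. So a submodule has the form $\bigoplus_h z^h\otimes W_h$. Applying $\ad(z^{h'-h})$ gives $W_h\subset W_{h'}$ whenever $h\cdot h'\neq0$. Any two non-zero vectors of $H$ pair non-trivially with a common third vector, so all $W_h$ coincide. Claims (i) and (ii) follow at once. The graph of an element of the centroid is a submodule of $\hh\otimes(R\oplus R)$. Hence this element is $\id\otimes f$ for a linear map $f:R\to R$, and commutation with all $\ad(z^h\otimes r)$ means that $f$ is $R$-linear.
\end{proof}

\subsection{Trees}\label{trees}
Consider a Lie algebra with a cocycle $\nu$ and a homomorphism $\varphi$ to $\hh$. For $h\neq0$, let $\lambda_h(x)$ be the coefficient of $z^h$ in $\varphi(x)$. For non-zero $h_0,\dots,h_k\in H$, define inductively
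\begin{equation}\label{lambda}
\lambda_{h_0,\dots,h_k}=(\lambda_{h_0}\otimes\lambda_{h_1,\dots,h_k})\,\nu .
\end{equation}

We will compute these functionals in a model made of trees. The cocycle of this model and its pairing with iterated brackets are those of Sinha and Walter \cite{SW}. Let $\GG$ be the vector space whose basis consists of the isomorphism classes of finite trees with oriented edges and with a label $h_v\in H$ at each vertex $v$. For trees $\Gamma,\Gamma'$, set
$$[\Gamma,\Gamma']=\sum_{v\in\Gamma,\;v'\in\Gamma'}(h_v\cdot h_{v'})\;\Gamma\cup_{v=v'}\Gamma',$$
where the glued vertex is labelled by $h_v+h_{v'}$. By bilinearity of the form, each term of a double bracket consists of a middle tree with the other two attached to it, possibly at the same vertex. Each such term occurs twice in the Jacobi sum, with opposite signs. So $\GG$ is a Lie algebra. Set
$$\nu(\Gamma)=\sum_{E}\,(\Gamma_E^-\otimes\Gamma_E^+-\Gamma_E^+\otimes\Gamma_E^-).$$
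Here $E$ runs over the edges, and $\Gamma_E^-$, $\Gamma_E^+$ are the components of $\Gamma$ with $E$ removed that contain the tail and the head of $E$, respectively. An edge of a glued tree belongs to exactly one of the two given trees, and this yields \eqref{cocycle}. Finally, let $\varphi:\GG\to\hh$ send a single vertex labelled by $h$ to $z^h$ and send all other trees to zero. This is a homomorphism. Observe that $\lambda_{h_0,\dots,h_k}(\Gamma)=0$ unless $\Gamma$ has $k+1$ vertices and their labels are $h_0,\dots,h_k$ in some order.

\section{Loops and traces}\label{loops}

\subsection{Preliminaries}\label{prel}
From now on, $\Sigma$ is a closed connected oriented surface of genus $g\geq2$, $\pi=\pi_1(\Sigma)$, and $H=H_1(\Sigma;\ZZ)$ with the intersection form. We use the same letter for a loop and its free homotopy class, and write $h(\alpha)\in H$ for the homology class of $\alpha$. Let $M$ be the vector space with basis the free homotopy classes of loops. Goldman's bracket of two transversal loops is
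$$[\alpha,\beta]=\sum_{r\in\alpha\cap\beta}\varepsilon_r(\alpha,\beta)\,\alpha_r\beta_r ,$$
where $\varepsilon_r$ is the sign of the crossing and $\alpha_r\beta_r$ is the product of the two loops based at $r$. The class $e$ of contractible loops is central. Set $L=M/Ke$. The formula $\varphi(\alpha)=z^{h(\alpha)}$ defines a Lie algebra homomorphism $\varphi:L\to\hh$.

A double point $r$ of a generic loop $\alpha$ splits it into two loops $\alpha^1_r,\alpha^2_r$. We number them so that their initial tangent vectors form a positive basis. By \cite{Tu1}, the formula
$$\nu(\alpha)=\sum_r(\alpha^1_r\otimes\alpha^2_r-\alpha^2_r\otimes\alpha^1_r)$$
makes $L$ a Lie bialgebra, and $\nu$ vanishes on powers of simple loops. Let $S\subset L$ be the span of these powers. Every non-zero element of $H$ is represented by a power of a simple loop, so $\varphi(S)=\hh$.

We fix standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$. Up to free homotopy, $a_1,b_1$ lie in a one-holed torus $T\subset\Sigma$ and $a_2,b_2$ lie in a one-holed torus $T'$ disjoint from $T$.

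\subsection{Traces}\label{traces}
By a \emph{trace} on $L$ we mean a linear map $\tau:L\to K$ which vanishes on $[L,L]$ and on all loops $\alpha$ with $h(\alpha)\neq0$.

To construct traces, take $K=\CC$. Let $X_n$ be the manifold of conjugacy classes of irreducible representations $\rho:\pi\to U(n)$, and put $f_\alpha(\rho)=\tr\rho(\alpha)$. We use the following known facts.

(a) The manifold $X_n$ carries the symplectic form of Atiyah--Bott and Goldman \cite{AB}, \cite{Go1}. Up to a non-zero constant factor, $\{f_\alpha,f_\beta\}=f_{[\alpha,\beta]}$, see \cite{Go2}.

(b) The symplectic volume of $X_n$ is finite, and the Hamiltonian flows of the real and imaginary parts of $f_\alpha$ on $X_n$ are complete. Indeed, $\operatorname{Hom}(\pi,U(n))$ is the compact zero level of a moment map on a finite-dimensional symplectic manifold \cite{Hu}, the functions $f_\alpha$ extend to invariant functions there, and $X_n$ is an orbit type stratum of the quotient. Such strata have finite volume and are preserved by these flows \cite{SL}.

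Let $\tau_n(\alpha)$ be the mean value of $f_\alpha/n$ over $X_n$. (For the large $n$ behavior of such means, see \cite{Ma}.) The flows in (b) preserve the volume, and the derivative of $f_\beta$ along them is bounded by (a). Differentiating $\int f_\beta$ along these flows shows that $\tau_n$ vanishes on $[M,M]$. Tensoring by a unitary character $\chi$ of $H$ preserves the symplectic form and multiplies $f_\alpha$ by $\chi(h(\alpha))$. Hence $\tau_n(\alpha)=0$ if $h(\alpha)\neq0$. Since $\tau_n(e)=1$, the differences $\tau_n-\tau_1$ are traces on $L$.

\begin{lemma}\label{many}
Let $K$ be any field of characteristic zero. For every finite set of loops in $\Sigma$, there is a trace on $L$ which vanishes on this set and does not vanish on some loop in $T$.
\end{lemma}

\begin{proof}
Traces are the functionals on the quotient of $L$ by $[L,L]$ and the homologically non-trivial loops. It suffices to show that the loops in $T$ span an infinite-dimensional subspace of this quotient. This dimension does not depend on $K$, so we may take $K=\CC$.

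Let $n\geq1$. Choose unitary matrices $U,V$ generating the algebra $M_{n+1}(\CC)$. Send $a_1,b_2$ to $U$, send $b_1,a_2$ to $V$, and send the other generators to $1$. This defines a point $\rho\in X_{n+1}$ such that $\rho(\pi_1T)$ spans $M_{n+1}(\CC)$. As in \cite{DK}, we use the Amitsur--Levitzki theorem \cite{AL}: the polynomial
$$s_{2n}=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2n)}$$
vanishes identically on $M_k(\CC)$ if and only if $k\leq n$. Since $s_{2n}$ is multilinear, there are $w_1,\dots,w_{2n}\in\pi_1T$ such that $w=s_{2n}(w_1,\dots,w_{2n})\in\ZZ[\pi_1T]$ satisfies $\rho(w)\neq0$. Let $w^*$ be obtained from $w$ by inverting all group elements. The function $f_{ww^*}$ is zero on $X_k$ for $k\leq n$. On $X_{n+1}$ it is continuous, non-negative, and positive at $\rho$. Thus
$$\tau_1(ww^*)=\dots=\tau_n(ww^*)=0,\qquad\tau_{n+1}(ww^*)>0 .$$
Therefore the traces $\tau_n-\tau_1$ with $n\geq2$ are linearly independent on loops in $T$.
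\end{proof}

\section{Quotients and main theorems}\label{main}

\subsection{Current quotients}
Our principal result is the following.

\begin{theor}\label{T1}
Let $R$ be a countably generated commutative associative $K$-algebra with unit. Then there is a surjective Lie algebra homomorphism
$$\Phi:L\to\hh\otimes R .$$
Given a finite set $F\subset L$, one can choose $\Phi$ so that $\Phi(x)=\varphi(x)\otimes1$ for all $x\in F$ and for all powers $x$ of simple loops.
\end{theor}

Theorem~\ref{T1} is proved in Section~\ref{pf1}. Together with Lemma~\ref{sub}, it gives the next corollary.

\begin{corol}\label{C1}
There is an ideal $I\subset L$ such that the lattice of ideals of $L$ containing $I$ is isomorphic to the lattice of ideals of $K[t_1,t_2,\dots]$. If $K=\QQ$, then for every countable field $\mathbb F$ of characteristic zero, $L$ has a simple quotient with centroid $\mathbb F$. In particular, $L$ then has continuum many pairwise non-isomorphic simple quotients.
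\end{corol}

For $K=\CC$, let $J_n\subset M$ consist of the linear combinations of loops whose trace is zero in every representation $\pi\to GL_n(\CC)$. This ideal is the kernel of Goldman's homomorphism to the Poisson algebra of the character variety. The ideal $J_1$ is the kernel of the passage to homology classes.

\begin{corol}\label{C2}
For every $n\geq1$, the ideal $J_n$ is not finitely generated as an ideal of $M$.
\end{corol}

We deduce this corollary in Section~\ref{pfC2}.

\subsection{Relations between simple loops}
The next theorem gives quotients that are much farther from being commutative.

\begin{theor}\label{T2}
Let $I$ be the ideal of $L$ generated by $\Ker\nu\cap\Ker\varphi$. Then $L/I$ contains a free Lie algebra on two generators.
\end{theor}

The ideal $I$ contains every separating simple loop and the difference of any two homologous simple loops. So the quotient of $L$ by all these relations has a two-generator subalgebra of exponential growth and satisfies no non-trivial Lie identity. Theorem~\ref{T2} is proved in Section~\ref{pf2}.

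\subsection{The inner product}
Let $K=\CC$. The \emph{multiplicity} $m(\alpha)$ of a non-contractible loop $\alpha$ is the largest $m$ such that $\alpha$ is homotopic to an $m$-th power. We define a Hermitian inner product on $L$ by declaring distinct classes orthogonal and setting $\langle\alpha,\alpha\rangle=m(\alpha)$. Let $\widehat L$ be the Hilbert completion.

\begin{theor}\label{T3}
(i) For any non-contractible loops $\alpha,\beta,\gamma$,
$$\langle[\alpha,\beta],\gamma\rangle=-\langle\beta,[\alpha^{-1},\gamma]\rangle .$$

(ii) Every non-zero ideal of $L$ is dense in $\widehat L$.
\end{theor}

Theorem~\ref{T3} is proved in Section~\ref{pf3}. By (i), each $\ad_x$ has an adjoint $\ad_x^*:L\to L$. So if $\ad_x$ vanishes on a dense subspace, then it vanishes on $L$. By (ii), the center of $L$ is zero, because a central line is an ideal. We obtain the following.

\begin{corol}
For $K=\CC$, any two non-zero ideals $I,J$ of $L$ satisfy $[I,J]\neq0$. In particular, $I\cap J\neq0$.
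\end{corol}

\subsection{Remarks}
1. Here is a small example of the phenomenon behind Theorem~\ref{T1}. Let $\gamma$ be a figure eight whose lobes are $\partial T$ and a non-separating simple loop $c$. The trace $\tau=\tau_2-\tau_1$ is non-zero on $\partial T$, since $\tau_1(\partial T)=1$ and $\operatorname{Re}\tau_2(\partial T)<1$. The homomorphism $\varphi\circ\exp(t\partial_\tau):L\to\hh$ agrees with $\varphi$ on simple loops and sends $\gamma$ to $(1\pm t\,\tau(\partial T))\,z^{h(c)}$. For one value of $t\in\CC$, it kills the homologically non-trivial loop $\gamma$.

2. Capping off the boundary induces a surjection of Goldman's algebras. Hence the quotients in Theorems \ref{T1} and \ref{T2} also occur for compact connected oriented surfaces of genus $g\geq2$ with boundary. For the closed torus, $L=\hh$ is simple.

3. We do not classify all ideals of $L$; Corollary~\ref{C1} shows what any classification must contain. We also do not treat general quasi-surfaces. There the two sides of \eqref{cocycle} differ by gate terms \cite{Tu2}, so Lemma~\ref{contr} does not apply as it stands.

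\section{Proof of Theorem~\ref{T1}}\label{pf1}

\subsection{Preliminaries}
We first produce derivations which move $\varphi$ and vanish on a prescribed finite-dimensional space.

\begin{lemma}\label{der}
For every finite-dimensional subspace $V\subset L$, there is a locally nilpotent derivation $\partial$ of $L$ such that $\partial(S+V)=0$ and $\varphi\partial\neq0$.
\end{lemma}

\begin{proof}
Only finitely many loops occur as tensor factors in $\nu(V)$. By Lemma~\ref{many}, there is a trace $\tau$ vanishing on all of them and a generic loop $u$ in the interior of $T$ with $\tau(u)\neq0$. Note that $h(u)=0$. The map $\partial=\partial_\tau$ is a derivation by Lemma~\ref{contr}, and it vanishes on $S+V$. It is locally nilpotent because the loops $\alpha^1_r,\alpha^2_r$ have fewer double points than $\alpha$.

Take a simple loop $c\subset T'$ with $h(c)\neq0$. Join $c$ to a simple point of $u$ by an embedded arc whose interior misses $u\cup c$. Orient $c$ so that the band sum $\gamma$ of $u$ and $c$ along this arc has no double point in the band. The band sum $\gamma'$ of $u$ and $c^{-1}$ along the same arc has one double point in the band, and this point splits $\gamma'$ into $u$ and $c^{-1}$.

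The remaining double points of $\gamma$ and $\gamma'$ are those of $u$. Such a point $r$ splits both $\gamma$ and $\gamma'$ into the same subloop $u_r$ of $u$ and a second loop passing through the band. The homology class of the second loop is $\pm h(c)-h(u_r)$. It is non-zero because $h(u_r)\in H_1(T)$, so $\tau$ vanishes on this loop. Also $\tau(u_r)=0$ unless $h(u_r)=0$. The sign with which $r$ contributes is the same for $\gamma$ and $\gamma'$. Therefore, for one and the same $\sigma=\sum_r\pm\tau(u_r)$, we have
$$\varphi\partial(\gamma)=\sigma\,z^{h(c)},\qquad\varphi\partial(\gamma')=(\sigma\pm\tau(u))\,z^{-h(c)} .$$
At least one of these vectors is non-zero.
\end{proof}

Fix a non-zero $h\in H$.

\begin{lemma}\label{one}
For $\partial$ as in Lemma~\ref{der}, the image of the homomorphism
$$\Psi=(\varphi\otimes\id)\circ\exp(t\partial):L\to\hh\otimes K[t]$$
contains $z^h\otimes t$.
\end{lemma}

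\begin{proof}
The image contains $\Psi(S)=\hh\otimes1$. By Lemma~\ref{sub}, it equals $\hh\otimes R'$ for a subalgebra $R'\subset K[t]$ containing $1$. Since $\varphi\partial\neq0$, this subalgebra contains a non-constant polynomial. Since $\Psi\partial=\frac{d}{dt}\Psi$, it is closed under differentiation. Hence $t\in R'$.
\end{proof}

\subsection{Proof of the theorem}
It is enough to treat $R=K[t_1,t_2,\dots]$, since every countably generated commutative algebra with unit is a quotient of this one. Put $R_k=K[t_1,\dots,t_k]$, and let $\gamma_1,\gamma_2,\dots$ be a basis of $L$. We construct inductively derivations $\partial_1,\partial_2,\dots$ as in Lemma~\ref{der} and finite sets $F=F_0\subset F_1\subset\cdots$ in $L$. Write
$$E_k=\exp(t_k\partial_k)\circ\dots\circ\exp(t_1\partial_1),\qquad\Phi_k=(\varphi\otimes\id)\circ E_k|_L:L\to\hh\otimes R_k .$$
Here $E_k$ is an $R_k$-linear automorphism of the Lie algebra $L\otimes R_k$, and $E_0=\id$. The construction will ensure that, for all $k\geq1$,

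(A) $\Phi_k=\Phi_{k-1}$ on $S$ and on $F_{k-1}$;

(B) $F_k$ contains $\gamma_k$ and an element $x_k$ with $\Phi_k(x_k)=z^h\otimes t_k$.

Suppose that $k\geq0$ steps have been made. Let $V\subset L$ be spanned by the coefficients of the polynomials $E_k(x)$ with $x\in F_k$. Choose $\partial_{k+1}$ by applying Lemma~\ref{der} to $V$. Then (A) holds for $k+1$. Consequently, the image of $\Phi_{k+1}$ contains $\hh\otimes1$ and $z^h\otimes t_i$ for $i\leq k$. By Lemma~\ref{sub}, this image is $\hh\otimes R'$ for a subalgebra $R'$ with $R_k\subset R'\subset R_{k+1}$.

By Lemma~\ref{one}, there is $y\in L$ such that $(\varphi\otimes\id)\exp(t_{k+1}\partial_{k+1})(y)=z^h\otimes t_{k+1}$. Write $E_k^{-1}(y)=\sum_jy_j\otimes r_j$ with $y_j\in L$ and $r_j\in R_k$. Then
$$z^h\otimes t_{k+1}=\sum_jr_j\,\Phi_{k+1}(y_j)\in\hh\otimes R' .$$
So there is $x_{k+1}\in L$ with $\Phi_{k+1}(x_{k+1})=z^h\otimes t_{k+1}$. Setting $F_{k+1}=F_k\cup\{\gamma_{k+1},x_{k+1}\}$ completes the inductive step.

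By (A) and (B), for each $x\in L$ the sequence $\Phi_k(x)$ is eventually constant. Its final value $\Phi(x)$ defines a homomorphism $\Phi:L\to\hh\otimes R$ which equals $\varphi\otimes1$ on $S$ and on $F$. The image contains $\hh\otimes1$ and all $z^h\otimes t_k$. By Lemma~\ref{sub}, $\Phi$ is surjective. \qed

\subsection{Proof of Corollary~\ref{C2}}\label{pfC2}
Taking the sum of $n$ copies of a one-dimensional representation shows that $J_n\subset J_1$. So $\varphi$ vanishes on the image of $J_n$ in $L$. Suppose that a finite set generates $J_n$. Applying Theorem~\ref{T1} to its image in $L$, we see that $\hh\otimes\CC[t_1,\dots,t_k]$ is a quotient of $M/J_n$ for every $k$.

Given a finite subset of $M$, all brackets of at most $m$ of its elements are combinations of loops of length $O(m)$ in a fixed metric. These loops have word length $O(m)$ in $\pi$. Their traces are polynomials of degree $O(m)$ in the $4gn^2$ matrix entries of the generators and their inverses. Thus these brackets span a subspace of $M/J_n$ of dimension $O(m^{4gn^2})$.

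On the other hand, choose $a,b\in H$ with $a\cdot b=1$. Applying $m$ operators of the form $\ad(z^a\otimes t_i)$ to $z^b\otimes1$ gives $z^{b+ma}\otimes\mu$ for any monomial $\mu$ of degree $m$. So the brackets of at most $m+1$ of these $k+1$ elements span a space of dimension at least $\binom{m+k}{k}$. For $k>4gn^2$ this is a contradiction. \qed

\section{Proof of Theorem~\ref{T2}}\label{pf2}

\subsection{Passage to trees}
In this section $a_i,b_i$ also denote the homology classes of the generators, with $a_i\cdot b_i=1$. Consider the three pairs of classes
$$(p_0,q_0)=(a_1,a_2),\qquad(p_1,q_1)=(b_2,b_1),\qquad(p_2,q_2)=(b_2,\,3b_1-2a_1).$$
They involve five distinct classes. Each of these has \emph{degree} $1$, where the degree is the sum of the coordinates in the basis $\{a_i,b_i\}$. Moreover, a sum of two of the five classes determines the unordered pair of summands.

Represent the five classes by simple loops, three in $T$ and two in $T'$. Each pair $(p_i,q_i)$ then consists of disjoint loops. Both sides of each loop can be reached from the boundary of its one-holed torus. So there is a figure eight with lobes $p_i,q_i$. Multiplying it by a suitable sign $\epsilon_i$, we get $x_i\in L$ with
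\begin{equation}\label{eight}
\nu(x_i)=p_i\otimes q_i-q_i\otimes p_i .
\end{equation}
We will prove that $y_1=[x_0,x_1]$ and $y_2=[x_0,x_2]$ freely generate a free Lie algebra in $L/I$. By Lemma~\ref{contr}(ii) and induction, all the functionals \eqref{lambda} vanish on $I$. So it suffices to detect every non-zero Lie polynomial in $y_1,y_2$ by one of them.

Let $\mathfrak F$ be the free Lie algebra on eight symbols standing for $x_0,x_1,x_2$ and the five simple loops. A cocycle on a free Lie algebra can be prescribed arbitrarily on the generators. Define one by \eqref{eight} and by the value zero on the other five symbols. Let $f:\mathfrak F\to L$ be the evident homomorphism. Define a homomorphism $f':\mathfrak F\to\GG$ as follows. It sends each simple loop to a single vertex labelled by its class. It sends $x_i$ to
$$E_i+\epsilon_i\cdot(\text{a single vertex labelled by }p_i+q_i),$$
where $E_i$ is an edge with tail labelled by $p_i$ and head labelled by $q_i$. Checking on generators, we see that $f$ and $f'$ commute with the cocycles and that $\varphi f=\varphi f'$. Hence
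\begin{equation}\label{same}
\lambda_{h_0,\dots,h_k}\circ f=\lambda_{h_0,\dots,h_k}\circ f'
\end{equation}
for all non-zero $h_0,\dots,h_k\in H$.

\subsection{Proof of the theorem}
Call a tree \emph{assembled} if it is obtained by gluing copies of $E_0,E_1,E_2$ at vertices and adding the labels of the glued vertices. In such a tree, the degree of the label of a vertex equals its valence. For a word $w=i_1\cdots i_r$ in the letters $1,2$ with $r\geq1$, let $\Pi_w$ be the assembled path
$$E_0E_{i_1}E_0E_{i_2}\cdots E_0E_{i_r},$$
in which each head is glued to the next tail. Its consecutive labels are
$$a_1,\quad a_2+b_2,\quad q_{i_1}+a_1,\quad a_2+b_2,\quad q_{i_2}+a_1,\quad\dots,\quad a_2+b_2,\quad q_{i_r}.$$
Let $\lambda_w$ be the functional \eqref{lambda} associated with this sequence.

We claim that $\lambda_w(\Pi_w)=1$ and that $\lambda_w$ vanishes on all other assembled trees. Suppose that $\lambda_w(\Gamma)\neq0$. Then $\Gamma$ has the same labels as $\Pi_w$. Comparing degrees and valences shows that $\Gamma$ is a path. A label of degree two determines its summands. So at each interior vertex, either the head of $E_0$ meets the tail of $E_1$ or $E_2$, or the head of $E_1$ or $E_2$ meets the tail of $E_0$. Thus $\Gamma=\Pi_{w'}$ for a word $w'$ of length $r$, and there is only one way to assemble it. Formula \eqref{lambda} removes leaves one at a time. The terminal vertex of $\Pi_{w'}$ has label $q_1$ or $q_2$, which does not occur in the sequence before its last place. So the vertices must be removed in order, starting from the initial one, each with the sign $+$. This proves the claim.

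Let $\mathcal P$ be the span of the paths $\Pi_w$. For a word $u$ ending in the letter $i$, put
$$\Pi_u*\Pi_v=(q_i\cdot a_1)\,\Pi_{uv}.$$
Since $q_1\cdot a_1=-1$ and $q_2\cdot a_1=-3$ are non-zero, this product makes $\mathcal P$ the free associative algebra without unit on $\Pi_1,\Pi_2$.

The assembled trees with a positive even number of edges span a Lie subalgebra of $\GG$. Project it onto $\mathcal P$ by discarding the trees that are not of the form $\Pi_w$. If gluing two trees of this subalgebra gives $\Pi_w$, then they are its initial and final segments, both of even length. So they are $\Pi_u$ and $\Pi_v$ with $w=uv$. It follows that the projection is a homomorphism to $\mathcal P$ with the commutator bracket. Since $a_2\cdot b_2=1$, it sends $[E_0,E_i]$ to $\Pi_i$ for $i=1,2$.

Now let $Q$ be a non-zero Lie polynomial in two variables, and let $Q_r$ be its homogeneous part of top degree $r$. The part of $f'(Q(y_1,y_2))$ consisting of trees with $2r$ edges is $Q_r([E_0,E_1],[E_0,E_2])$. Its projection to $\mathcal P$ is $Q_r(\Pi_1,\Pi_2)\neq0$. Choose a word $w$ such that $\Pi_w$ has a non-zero coefficient in this element. By the claim above and \eqref{same}, this coefficient is the value of $\lambda_w$ on $Q(y_1,y_2)\in L$. Hence $Q(y_1,y_2)\notin I$. \qed

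\section{Proof of Theorem~\ref{T3}}\label{pf3}

\subsection{Invariance}
Fix a hyperbolic metric on $\Sigma$, and let $\ell$ denote geodesic length. For non-trivial $a,b\in\pi$, let $\varepsilon(a,b)=\pm1$ be the sign of the crossing of their oriented axes in the hyperbolic plane. Put $\varepsilon(a,b)=0$ if the axes do not cross transversally. If $a,b$ represent $\alpha,\beta$, then $[\alpha,\beta]$ is the sum of the classes of $a\,sbs^{-1}$ with coefficients $\varepsilon(a,sbs^{-1})$, where $s$ runs over the double cosets $\langle a\rangle\backslash\pi/\langle b\rangle$; see \cite{CG}. The centralizer of $a$ is cyclic and contains $\langle a\rangle$ with index $m(\alpha)$. The centralizers of two elements with crossing axes meet trivially. Therefore
\begin{equation}\label{triple}
\langle[\alpha,\beta],\gamma^{-1}\rangle=m(\alpha)\,m(\beta)\,m(\gamma)\sum_{(a,b,c)}\varepsilon(a,b),
\end{equation}
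where the sum is over the triples representing $\alpha,\beta,\gamma$ with $abc=1$, taken up to simultaneous conjugation.

Suppose that the axes of $a$ and $b$ cross at a point $p$. Write $a=s_qs_p$ and $b=s_ps_r$, where $s_x$ is the half-turn about $x$, and $q,r$ lie on the axes of $a,b$, respectively. Then $c=s_rs_q$. So the axes of $a,c,b$ contain the oriented sides $pq$, $qr$, $rp$ of a triangle. The boundary of a triangle turns in the same direction at all three vertices, and hence $\varepsilon(a,b)=\varepsilon(b,c)=\varepsilon(c,a)$. By cyclic symmetry, these equalities hold for every triple with $abc=1$.

Thus \eqref{triple} is cyclically symmetric in $\alpha,\beta,\gamma$. It is skew-symmetric in $\alpha,\beta$, so it is alternating. It is also unchanged when all three loops are inverted, since inversion preserves the bracket. These symmetries give Claim (i).

\subsection{Preliminaries for the proof of density}
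Let $I$ be an ideal of $L$, and let $P$ be the orthogonal projection of $\widehat L$ onto the closure of $I$.

\begin{lemma}\label{proj}
For all $x,u,v\in L$, we have $\langle P\ad_xu,v\rangle=\langle Pu,\ad_x^*v\rangle$.
\end{lemma}

\begin{proof}
By Claim (i), $L$ is spanned by the elements $x$ for which $A=\ad_x$ is skew-symmetric, so we consider only such $x$. Two closed geodesics of lengths $\ell,\ell'$ have $O(\ell\ell')$ crossings, counted with multiplicity. Hence there are $C,d>0$ such that, for each loop $\beta$, the vector $A\beta$ is a combination of loops of length at most $\ell(\beta)+d$ whose coefficients have absolute sum at most $C\ell(\beta)$. Also $\|\gamma\|^2=m(\gamma)\leq\ell(\gamma)/\ell_0$, where $\ell_0$ is the length of the shortest closed geodesic. Thus
$$\|A^k\beta\|\leq C^k\Big(\frac{\ell(\beta)+kd}{\ell_0}\Big)^{1/2}\prod_{j=0}^{k-1}(\ell(\beta)+jd).$$
So the series $\sum_ks^kA^ku/k!$ converges absolutely for all $u\in L$ and $|s|<1/(Cd)$. By Nelson's theorem on analytic vectors \cite{Ne}, the closure of $A$ generates a unitary group $U_s$, given on $L$ by this series for these values of $s$. The series shows that $U_{\pm s}$ preserve the closure of $I$, so $U_s$ commutes with $P$. Differentiating $\langle PU_su,v\rangle=\langle Pu,U_{-s}v\rangle$ at $s=0$ gives the claim.
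\end{proof}

For a simple closed geodesic $c$ and $n\geq1$, put
$$\Delta_{c,n}=-n^{-2}\ad(c^{-n})\ad(c^n).$$
By Claim (i), this operator is symmetric. Let $i(c,\alpha)$ denote the geometric intersection number.

\begin{lemma}\label{weak}
For each non-contractible loop $\alpha$, the vectors $\Delta_{c,n}\alpha$ converge weakly in $\widehat L$ to $i(c,\alpha)\,\alpha$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $k=i(c,\alpha)$. If $k=0$, then $\Delta_{c,n}\alpha=0$. Otherwise, the geodesic $\alpha$ crosses $c$ at $k$ places, with signs $\varepsilon_1,\dots,\varepsilon_k$. Inserting a power of $c$ at one of these places gives a loop that can be drawn with the same crossings with $c$. The definition of the bracket therefore gives
$$\Delta_{c,n}\alpha=k\alpha+\sum_{i\neq j}\varepsilon_i\varepsilon_j\,\alpha_{i,j,n},$$
where $\alpha_{i,j,n}$ is obtained by inserting $c^n$ at the $i$-th place and $c^{-n}$ at the $j$-th place.

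A lift of $\alpha_{i,j,n}$ to the hyperbolic plane crosses a bi-infinite sequence of lifts of $c$, with $k$ crossings per period. Each of these lifts separates its two neighbors, since this holds for $\alpha$ and is preserved by sliding along lifts of $c$. So the corresponding axis crosses the same sequence. Hence $i(c,\alpha_{i,j,n})=k$ and $m(\alpha_{i,j,n})\leq k$.

Consider a lift of $c$ corresponding to the $i$-th place. The orthogonal projections of its two neighbors to it are bounded intervals at distance $n\ell(c)-O(1)$ from each other. Projection does not increase length, so $\ell(\alpha_{i,j,n})\to\infty$. The vectors $\alpha_{i,j,n}$ thus have bounded norms and leave every finite set of loops. They tend weakly to zero.
\end{proof}

\subsection{Proof of density}
By Lemma~\ref{proj}, $\langle P\Delta_{c,n}\alpha,\beta\rangle=\langle P\alpha,\Delta_{c,n}\beta\rangle$. Passing to the limit by Lemma~\ref{weak}, we obtain
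\begin{equation}\label{block}
\big(i(c,\alpha)-i(c,\beta)\big)\,\langle P\alpha,\beta\rangle=0
\end{equation}
for all simple closed geodesics $c$ and all non-contractible loops $\alpha,\beta$.

For a non-separating simple loop $b$ and $n\geq1$, let $V_{b,n}$ be the span of $b^n$ and $b^{-n}$. Suppose that $\beta$ has the same intersection numbers with all simple loops as $b^n$. Then $\beta$ misses $b$ and all simple geodesics disjoint from $b$, so it is a power of $b$. Comparing intersections with a loop crossing $b$ once gives $\beta=b^{\pm n}$. By \eqref{block}, $P$ preserves $V_{b,n}$.

Set $I_0=L\cap\Ker P$ and $I_1=L\cap\Ker(1-P)$. By Lemma~\ref{proj}, both are ideals of $L$. They meet trivially, so they commute. Each $V_{b,n}$ is the sum of its intersections with $I_0$ and $I_1$.

Let $b,c$ be simple loops crossing once. The four brackets $[b^{\pm n},c^{\pm m}]$ are non-zero multiples of four loops with distinct homology classes. So a non-zero element of $V_{b,n}$ never commutes with a non-zero element of $V_{c,m}$. Consequently, if $I_j$ meets some $V_{b,n}$ non-trivially, then $I_j$ contains $V_{c,m}$ for all $m$. Any two non-separating simple loops are connected by a sequence of simple loops in which neighbors cross once \cite{FM}. Therefore one of the two ideals, say $I_j$, contains all powers of all non-separating simple loops.

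Every non-contractible loop $\alpha$ satisfies $i(c,\alpha)>0$ for some non-separating simple geodesic $c$. The vectors $\Delta_{c,n}\alpha$ lie in $I_j$, and closed subspaces of $\widehat L$ are weakly closed. By Lemma~\ref{weak}, $\alpha\in I_j$. Hence $I_j=L$, that is, $P=0$ or $P=1$. If $I\neq0$, then $P=1$, and $I$ is dense. \qed

\begin{thebibliography}{Tu2}

\bibitem[AL]{AL} S. A. Amitsur, J. Levitzki, \emph{Minimal identities for algebras.} Proc. Amer. Math. Soc. 1 (1950), 449--463.

\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces.} Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[CG]{CG} M. Chas, S. Gadgil, \emph{The extended Goldman bracket determines intersection numbers for surfaces and orbifolds.} Algebr. Geom. Topol. 16 (2016), 2813--2838.

\bibitem[DK]{DK} D. Das, A. Kabiraj, \emph{Non-injectivity of the trace map for character varieties.} arXiv:2605.18649.

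\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Quantum groups.} Proc. Internat. Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem[Et]{Et} P. Etingof, \emph{Casimirs of the Goldman Lie algebra of a closed surface.} Int. Math. Res. Not. (2006); arXiv:math/0407505.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups.} Princeton University Press, 2012.

\bibitem[Go1]{Go1} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces.} Adv. in Math. 54 (1984), 200--225.

\bibitem[Go2]{Go2} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations.} Invent. Math. 85 (1986), 263--302.

\bibitem[Hu]{Hu} J. Huebschmann, \emph{Symplectic and Poisson structures of certain moduli spaces, I.} Duke Math. J. 80 (1995), 737--756.

\bibitem[KK]{KK} N. Kawazumi, Y. Kuno, \emph{The Goldman--Turaev Lie bialgebra and the Johnson homomorphisms.} arXiv:1304.1885.

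\bibitem[Ma]{Ma} M. Magee, \emph{Random unitary representations of surface groups I: asymptotic expansions.} Comm. Math. Phys. 391 (2022), 119--171.

\bibitem[Ne]{Ne} E. Nelson, \emph{Analytic vectors.} Ann. of Math. (2) 70 (1959), 572--615.

\bibitem[Ng]{Ng} M. Nguyen, \emph{Ideals in the Goldman algebra.} arXiv:1712.04141.

\bibitem[SW]{SW} D. Sinha, B. Walter, \emph{Lie coalgebras and rational homotopy theory, I: graph coalgebras.} arXiv:math/0610437.

\bibitem[SL]{SL} R. Sjamaar, E. Lerman, \emph{Stratified symplectic spaces and reduction.} Ann. of Math. (2) 134 (1991), 375--422.

\bibitem[To]{To} K. Toda, \emph{The ideals of the homological Goldman Lie algebra.} arXiv:1112.1213.

\bibitem[Tu1]{Tu1} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces.} Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\bibitem[Tu2]{Tu2} V. Turaev, \emph{Quasi-Lie bialgebras of loops in quasi-surfaces.} arXiv:2001.02279.

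\end{thebibliography}

\end{document}
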